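# The Allen–Steel chain reduction conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Steel conjectured in 2001 that shortening a common chain of two unrooted phylogenetic trees to three leaves preserves their subtree prune-and-regraft (SPR) distance. Whidden and Matsen announced a proof in 2016 and deduced a linear kernel. We disprove the conjecture with explicit trees whose distance is at least 9, and at most 8 after one chain reduction. Repeated reductions can lose a constant fraction of the distance.

We then recover most of what the conjecture was meant to provide. Shortening chains to length $L$ loses at most a $4/L$ fraction of the distance, which gives a linear approximate kernel for every fixed accuracy. The exact problem with parameter $k$ has a kernel with $k(\log k)^{O(1)}$ leaves. The best previous bound that does not depend on the conjecture is quadratic.

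## 1. Introduction

A *phylogenetic tree* is an unrooted tree with distinctly labelled leaves and internal vertices of degree three. An *SPR move* chooses an edge $uv$ with $v$ internal and subdivides an edge on the $v$-side of $uv$ by a new vertex $v'$. It then replaces $uv$ by $uv'$ and suppresses $v$. We say that the move *cuts* $uv$. The distance $d(T,T')$ is the least number of moves transforming $T$ into $T'$.

A *chain* is a sequence of leaves whose neighbours are distinct and form a path in that order. A *common chain* is a chain of both trees. To *shorten* it is to delete some of its leaves from both trees. Up to renaming, the result depends only on the number of leaves kept. *Chain reduction* shortens a maximal common chain of length at least four to length three.

### Previous results

- Allen and Steel [1] proved that chain reduction preserves the tree bisection and reconnection (TBR) distance. Together with the collapsing of common pendant subtrees, it gives a TBR kernel with $28k$ leaves. Kelk and Linz [5] sharpened this bound to $15k-9$. Allen and Steel conjectured that chain reduction also preserves $d$.
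- Hickey, Dehne, Rau-Chaplin and Blouin [4] proved that computing $d$ is NP-hard, and that one chain reduction lowers $d$ by at most two.
- Bonet and St. John [2] proved that chains may be shortened to length $9k$ when deciding whether $d\le k$. This gives a kernel with $76k^2$ leaves.
- Whidden and Matsen [10] presented a proof of the conjecture, and hence of a linear kernel. Their exact algorithm [11] builds on this result.

### New results

**Theorem 1.** For every $m\ge1$ there are trees $T,T'$ with $d(T,T')\ge 17m/2$ whose distance is at most $8m$ after $m$ chain reductions. For $m=1$ the trees have 361 leaves, and a single chain reduction lowers the distance from at least 9 to at most 8.

Thus the Allen–Steel conjecture and Theorem 1 of [10] are false. Section 4.2 identifies the step of [10] that fails. Any algorithm that preprocesses by chain reduction can underestimate the distance by a constant factor.

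The next two theorems replace the lost kernel.

**Theorem 2.** Let $d=d(T,T')$. Let $d_L$ be the distance after the members of a family of disjoint common chains are shortened to length $L\ge5$. Then
$$\left(1-\frac4L\right)d\le d_L\le d,$$
and $d_L=d$ whenever $L\ge 2d_L+3$. Moreover, for $0<\varepsilon<1$ and $T\ne T'$, one can compute in polynomial time two trees with $O(d/\varepsilon)$ leaves whose distance lies in $[(1-\varepsilon)d,\,d]$.

**Theorem 3.** An instance of "is $d(T,T')\le k$?" with $k\ge2$ can be transformed in polynomial time into an equivalent instance of the same problem with $k(\log k)^{O(1)}$ leaves.

The main difficulty is the lower bound in Theorem 1. The usual agreement forest bound cannot prove it, because that bound is the TBR distance, which is invariant under chain reduction. We instead convert SPR sequences into sequences of transfers of edge ends in a small tree, and analyse those.

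## 2. Classes and markers

We use two elementary facts.

- Deleting leaves throughout an SPR sequence turns each move into a move or into the identity. Hence deleting leaves never increases $d$.
- Replacing a leaf by the same pendant subtree in both trees never increases $d$.

A move *separates* two leaves if they lie on different sides of the edge it cuts. Fix an SPR sequence $T_0,\dots,T_k$. Two leaves belong to the same *class* if no move separates them.

**Lemma 4.**

(a) A subset of a class induces the same phylogenetic tree in every $T_t$. If two such subsets span vertex-disjoint subtrees in one $T_t$, they do so in every $T_t$.

(b) There are at most $k+1$ classes, and they span pairwise vertex-disjoint subtrees in every $T_t$.

*Proof.* A move and its inverse leave the tree on each side of the cut unchanged, up to subdivision. Each subset in (a) lies on one side of every cut. This proves (a).

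For (b), suppose that the first $t$ moves define at most $t+1$ classes, with disjoint subtrees in $T_t$. The next cut edge lies in at most one of these subtrees. So at most one class is divided, and its two parts span disjoint subtrees. Now apply (a). ∎

In standard terminology, the classes form an *agreement forest* of $T_0$ and $T_k$: a partition of the leaves whose parts induce the same trees, and span disjoint subtrees, in both.

Let $(y_1,y_2,y_3)$ be distinct leaves of one class. Their *median* in $T_t$ is the vertex where the three paths between them meet. Their *marker* is the first edge on the path from the median to $y_1$, oriented towards the median.

No edge of the subtree spanned by the triple is ever cut. Hence the marker is never cut and the median is never suppressed. A move can affect the marker in only two ways:

- It may subdivide the marker. The half at the median becomes the marker.
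- It may suppress the other endpoint of the marker. The marker then absorbs the next edge of the same subtree.

## 3. Skeletons and transfers

A *skeleton* is a tree with labelled, oriented edges and arbitrary vertex degrees. Each edge has two *ends*. We regard a vertex as a *box* containing the ends incident with it. Two skeletons are equal if they partition the ends in the same way.

A *transfer* moves a nonempty proper subset of the contents of one box, the *source*, to another box, the *target*. The result must again be a tree. Boxes keep their identities during a sequence of transfers and are never empty. In particular, a box holding a single end cannot be a source.

The *$\ell$-realization* of a skeleton is the phylogenetic tree constructed as follows.

1. Subdivide each edge $e$ with $\ell$ vertices, and attach leaves $(e,1),\dots,(e,\ell)$ to them in the direction of $e$.
2. Delete the skeleton vertices of degree one, and suppress all vertices of degree two.
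3. Resolve each vertex of degree greater than three into a binary tree. A box common to two skeletons is resolved in the same way in both.

**Lemma 5.** Let $S,S'$ be skeletons with the same edges. Suppose their $\ell$-realizations are at distance $k$, where $\ell\ge2k+3$. Then at most $k$ transfers transform $S$ into $S'$.

*Proof.* Take a sequence $T_0,\dots,T_k$ between the realizations. By Lemma 4(b), each skeleton edge $e$ carries three leaves of one class. List them in the direction of $e$ and label their marker $e$. These triples span disjoint subtrees in $T_0$, and therefore in every $T_t$.

Let $S_t$ be obtained from $T_t$ by contracting all edges other than markers. Then $S_0=S$ and $S_k=S'$. Consider one move, which replaces $uv$ by $uv'$. By the description of markers above, the subdivision creating $v'$ and the suppression of $v$ do not change the contracted tree.

The edge $uv$ is not a marker, so it lies in a component $K$ of the tree with its markers deleted. Deleting $uv$ divides $K$ into $K_u\ni u$ and $K_v\ni v$. The move attaches $K_u$ at $v'$, and $v'\notin K_u$.

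If $v'\in K_v$, or if $K_u$ has no marker ends, the contracted tree is unchanged. Otherwise the marker ends of $K_u$ move to the box containing $v'$. Some end stays behind, because the path from $v$ to $v'$ leaves $K_v$ along a marker. This is a transfer. ∎

## 4. Proof of Theorem 1

### 4.1 The construction

The basic gadget has seven vertices called *hubs*. The edges at a hub are its *rays*. The table names the outer ends of the rays.

| Hub | Outer ends |
|---|---|
| $M$ | $a,\ b,\ f,\ p$ |
| $X$ | $x,\ f^+,\ q$ |
| $N$ | $x^-,\ a^+$ |
| $Y$ | $b^-,\ x^+$ |
| $H$ | $a^-,\ b^+,\ 2$ |
| $W$ | $f^-,\ 1,\ 6$ |
| $R$ | $4$ |

There is one further edge $c$, directed from its end $3$ to its end $5$. This makes 19 edges. We call $1,\dots,6$ *digits* and $p,q$ *letters*.

The skeletons $S$ and $S'$ have the same hubs. Their other boxes are as follows, where $j$ ranges over $a,b,x,f$ and bars separate boxes:
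$$
\begin{array}{lll}
S: & \{j,j^-\},\ \{j^+\}, & 1\mid 23\mid 45\mid 6\mid pq,\\[2pt]
S': & \{j^-\},\ \{j,j^+\}, & 12\mid 34\mid 56\mid p\mid q.
\end{array}
$$
We call moving $j$ from $j^-$ to $j^+$ *job $j$*. A ray whose outer end is alone in its box is a *dead end*. With dead ends omitted, the skeletons look like this.

```
                       Y
                       | b
S:    N --x-- X --pq-- M --a-- H --23-- c --45-- R
                       | f
                       W

                       N
                       | a
S':   Y --x-- X --f--- M --b-- H --12-- W --65-- c --34-- R
```

For general $m$, take $m$ copies of the gadget. In both skeletons, join the hubs $M$ of consecutive copies by an edge. Let $T,T'$ be the $\ell$-realizations with $\ell=17m+2$. For $m=1$ there are $19\cdot19=361$ leaves.

The leaves on each copy of $c$ form a common chain. It is maximal because each end of $c$ meets different rays in $S$ and in $S'$.

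### 4.2 Eight moves per copy after chain reduction

Reduce the chain on $c$ to $z_1,z_2,z_3$. When writing paths, we let $z_i$ stand for the current neighbour of that leaf. Thus $T$ contains $H-z_1-z_2-z_3-R$, while $T'$ contains $W-z_3-z_2-z_1-R$.

In a realization, attaching to a dead end means regrafting onto the pendant edge of its outermost leaf. Let $v$ and $w$ be the original neighbours of $z_3$ and $z_2$.

Perform the following moves. The last column gives a path from the old attachment to the new one that avoids the cut edge, which shows that the move is legal.

| | Prune the side containing | from | Regraft at | Path |
|---|---|---|---|---|
| 1 | $X$ | $M$ | pendant edge of $z_3$ | $M,H,z_1,z_2,z_3$ |
| 2 | $M$ (job $a$) | $H$ | $a^+$ | $H,z_1,z_2,v,z_3,X,N$ |
| 3 | $X$ (job $x$) | $N$ | $x^+$ | $N,M,Y$ |
| 4 | $M$ (job $b$) | $Y$ | $b^+$ | $Y,X,z_3,v,z_2,z_1,H$ |
| 5 | $z_3$ and $X$ | $v$ | end $6$ | $v,z_2,z_1,H,M,W$ |
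| 6 | $M$ (job $f$) | $W$ | $f^+$ | $W,z_3,X$ |
| 7 | $z_3$ and $W$ | $X$ | pendant edge of $z_2$ | $X,M,H,z_1,z_2$ |
| 8 | $H$ | $z_1$ | end $1$ | $z_1,w,z_2,z_3,W$ |

After move 5 the tree contains $H-z_1-z_2-R$ and $W-z_3-X$. After move 7 it contains $H-z_1-w-R$ and $w-z_2-z_3-W$. Move 8 suppresses the neighbour of $z_1$, so the leaf $z_1$ becomes adjacent to $w$. This leaves $W-z_3-z_2-z_1-R$.

All four jobs are now done, $p$ and $q$ are dead ends, and ends 1 and 2 are joined. The copy therefore has its form in $T'$. The other copies are attached at $M$ and do not interfere. Hence the reduced trees are at distance at most $8m$.

**Remark.** The argument in [10] treats a move that cuts the pendant edge of a chain leaf as a move of that leaf alone, which can be postponed to the end. See Observation 1 and Case 3 of Theorem 1 there. Our move 5 cuts part of the original pendant edge of $z_3$. However, it also carries the subtree grafted there in move 1, and move 6 depends on this.

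### 4.3 A lemma about five boxes

Write $i\sim j$ when ends $i,j$ are in the same box. The *transfer graph* of a sequence is the multigraph whose vertices are the boxes, with one edge joining the source and target of each transfer.

**Lemma 6.** Suppose four transfers among five boxes transform
$$1\mid23\mid45\mid6\mid pq\qquad\text{into}\qquad 12\mid34\mid56\mid p\mid q,$$
and their transfer graph is a tree. Then there are no times $s\le t$ for which all of the following hold.

- **(A)** At time $s$, a letter shares a box with 2, 3 or 5.
- **(B)** At time $t$, we have $1\not\sim2$; at least one of $2\sim3$ and $5\sim6$ fails; and at least one of $1,6$ is not alone.
- **(C)** At all times, $3\not\sim5$, $1\not\sim6$, and 4 is not alone.

*Proof.* Assume all three conditions. Each end travels along a path in the transfer graph, and paths in a tree are determined by their endpoints. So two ends that part never meet again.

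There are therefore unique transfers $\sigma_{23},\sigma_{45}$ that separate the indicated pairs. There are also unique transfers $J_{12},J_{34},J_{56}$ that unite the indicated pairs, and each such pair stays together afterwards.

*Step 1: classification by what is left behind.* Let $\sigma_p$ be the transfer that makes $p$ alone for the last time. Since targets are nonempty, $\sigma_p$ leaves exactly $p$ in its source. Define $\sigma_q$ likewise.

The transfers $\sigma_{23}$ and $\sigma_{45}$ each leave a digit in the source. They differ from each other because $3\not\sim5$. So the four transfers are exactly
$$\sigma_{23},\ \sigma_{45},\ \sigma_p,\ \sigma_q .$$
Only the first two separate digits from digits.

*Step 2: classification by what is united.* Let $\mu$ be the first transfer that puts a letter and a digit together. Before it, either its source or its target holds only letters. So $\mu$ unites no two digits. By (C), $J_{56}$ differs from both $J_{12}$ and $J_{34}$.

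Suppose $J_{12}=J_{34}$. Immediately afterwards $1,2,3,4$ are together. Thus $\sigma_{45}$ has happened and $\sigma_{23}$ is still to come. The transfer $\sigma_{23}$ moves one of the pairs $12$, $34$. After the last transfer that moves this pair, the pair shares its box with another end. That end must later leave while the pair stays. The transfer that removes it leaves digits behind and comes after both $\sigma_{23}$ and $\sigma_{45}$. This contradicts Step 1.

So the four transfers are also exactly
$$\mu,\ J_{12},\ J_{34},\ J_{56}.$$

It follows by induction that the digits in each box form an interval of integers. Indeed, a box can have its digits divided only between 2 and 3 or between 4 and 5, since $3\not\sim5$ and the pairs $12,34,56$ never part. Digits are united only by joining an interval containing $i$ to one containing $i+1$. In particular:

> $(*)$ No box ever contains both a digit from $\{1,2,3\}$ and a digit from $\{5,6\}$.

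*Step 3: the contradiction.* By (B), $J_{12}$ happens after time $t$. There are two cases.

*Case 1: $J_{56}$ happens after time $t$.* Up to time $t$, only $\mu$ and $J_{34}$ can occur, and neither 1 nor 6 shares a box with another digit. So $J_{34}$ does not touch their boxes during this period.

By (B), $\mu$ therefore occurs before time $t$ and has target $\{1\}$ or $\{6\}$. It moves one letter there and leaves the other letter alone. Neither of these two boxes changes again before time $t$. This contradicts (A).

*Case 2: $J_{56}$ happens before time $t$.* By (B), $\sigma_{23}$ also happens before time $t$.

The digits in the source of $J_{56}$ are $\{5\}$, $\{4,5\}$ or $\{6\}$. What stays behind is nonempty, contains neither 5 nor 6, and is not just $\{4\}$. Hence it includes a letter. Some earlier transfer therefore brought a letter together with 5 or 6. By $(*)$ this transfer was not $J_{34}$, so it was $\mu$.

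Thus each of $\mu$ and $J_{56}$ produces a target box containing 5 or 6. By $(*)$, neither box contains 1, 2 or 3. So neither transfer is $\sigma_{23}$, and consequently $\sigma_{23}=J_{34}$. The target box produced by this transfer contains 3 but not 2, and hence not 1.

All three of these transfers precede $J_{12}$. During them, ends 1 and 2 do not move, their boxes receive nothing, and 3 leaves 2. So 1 and 2 are both alone just before $J_{12}$. Neither box can be a source, a contradiction. ∎

### 4.4 The lower bound before chain reduction

Suppose $k=d(T,T')<17m/2$. Then $2k+3\le\ell$, so Lemma 5 gives a sequence of at most $k$ transfers from $S$ to $S'$. Let $\Gamma$ be its transfer graph.

**Some copy has no spare transfers.** Divide the ends of each copy into the following groups.

| Group | Boxes in $S$ | Boxes in $S'$ |
|---|---|---|
| the ends in one hub's box | 1 | 1 |
| a job group $\{j,j^-,j^+\}$ | 2 | 2 |
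| the six digits | 4 | 3 |
| the two letters | 1 | 2 |

The set of ends held by a connected component of $\Gamma$ never changes. It is both a union of initial boxes and a union of final boxes, so it is a union of groups.

Suppose a component holds $h$ hub groups, $g$ job groups and $z$ digit groups. Counting its boxes at the start and at the end shows that it holds exactly $z$ letter groups. It therefore has $h+2g+5z$ vertices.

Define its *excess* $e$ to be its number of edges minus $(g+4z)$. Connectivity gives
$$e\ge h+g+z-1\ge0.$$
There are $4m$ job groups and $m$ digit groups, so the excesses sum to at most $k-8m<m/2$.

A component with $e\ge1$ has $h+g+z\le e+1\le2e$. Together, such components hold fewer than $m$ hub, job and digit groups. Hence some copy has all its hub, job and digit groups in components of excess zero. Each of these components is a tree with $h+g+z=1$.

Fix this copy. It has the following properties.

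- Its hub boxes never change.
- The two boxes of each job take part in exactly one transfer. That transfer must move $j$ from $j^-$ to $j^+$.
- Its digits and one pair of letters, possibly from another copy, occupy five boxes. These boxes take part in exactly four transfers, which form a tree.

It remains to verify (A), (B) and (C), contradicting Lemma 6.

**Condition (C).** If $3\sim5$, then $c$ is a loop. If $1\sim6$, then two rays of $W$ form a cycle. If 4 is alone, then $R$ and its ray are disconnected from the rest. None of these can occur in a tree.

For the other conditions we use one observation. Just before job $j\in\{b,f\}$, the path from the hub of $j^-$ to the hub of $j^+$ avoids $M$. Indeed, deleting the ray of $j$ separates $M$ from $j^-$. For the job to produce a tree, $j^+$ must lie on the same side as $j^-$.

Let $s$ be the time just before job $b$, and let $t$ be the time just before job $f$.

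**Condition (A), and $s<t$.** At time $s$, the path $P$ from $Y$ to $H$ avoids $M$. It must leave $Y$ along $x^+$, so job $x$ has been done. Job $f$ has not been done, since otherwise the links $b,x,f$ would form a cycle through $M,Y,X$. Hence $s<t$.

At time $s$, both $W$ and $Y$ are linked to $M$, so $P$ does not contain $W$. It does not contain $R$ either, since $R$ has degree one.

Follow $P$ from $H$. The ray $b^+$ is a dead end, and $a^-$ is a dead end or leads to $M$. So $P$ enters the box of 2. It cannot use ends 1, 6 or 4. It therefore leaves that box by a letter, or traverses $c$ and leaves the next box by a letter. This proves (A).

**Condition (B).** At time $t$, the hub $H$ is linked to $M$ by $b$, and $W$ is linked to $M$ by $f$. Thus $1\sim2$ would create a cycle, as would $2\sim3$ together with $5\sim6$. Finally, the path from $W$ to $X$ avoids $M$, so it leaves $W$ along ray 1 or ray 6. That end is not alone.

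This contradiction proves $d(T,T')\ge17m/2$ and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Given an SPR sequence, call a common chain *intact* if three of its leaves lie in one class. Otherwise call it *broken*.

**Lemma 7.** Suppose a sequence of $k$ moves transforms $T$ into $T'$.

(a) If the members of a family of disjoint intact chains are lengthened arbitrarily, the resulting trees are at distance at most $k$.

(b) A broken chain of length $\ell$ contains at least $(\ell-4)/2$ entire classes, and $\ell\le2k+2$.

*Proof.* (a) In each chain choose three leaves of one class, in chain order. These triples span disjoint subtrees of $T$, and hence of every tree in the sequence. In each tree, attach the additional leaves of each chain along its marker, in a fixed order.

In the first and last trees, this lengthens the chains in the same way. Every move remains a single move. Markers are never cut, and a regraft onto a marker is now made beyond the additional leaves, as seen from the median.

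(b) Only two edges leave the subtree spanned by the chain. So at most two classes have leaves both inside and outside the chain. These classes contain at most four of its leaves. The remaining leaves lie in classes of size at most two that are contained in the chain. The bound $\ell\le2k+2$ follows from Lemma 4(b). ∎

The next lemma is the argument of Hickey et al. [4].

**Lemma 8.** Shortening one common chain to length $L\ge2$ lowers the distance by at most two.

*Proof.* Let the chain be $z_1,\dots,z_\ell$, with neighbours $v_1,\dots,v_\ell$. In each tree, prune the subtree beyond $v_\ell$ and regraft it onto $v_{L-1}v_L$. The result is the shortened pair, with $z_L$ replaced in both trees by the same pendant caterpillar on $z_L,\dots,z_\ell$. ∎

We now prove the inequalities in Theorem 2. Deleting leaves gives $d_L\le d$. Take an optimal sequence for the shortened pair, and suppose that $r$ of the shortened chains are broken. We claim that
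$$r(L-4)/2\le d_L .$$
If some class is not contained in one of these $r$ chains, this follows from Lemmas 4(b) and 7(b). Otherwise each of the chains contains at least $L/2$ classes. Then $rL/2\le d_L+1$, which also implies the claim.

Restore the intact chains by Lemma 7(a), and then the broken chains by Lemma 8. This gives
$$d\le d_L+2r\le\frac{L}{L-4}\,d_L .$$
If $L\ge2d_L+3$, then $r=0$ by Lemma 7(b), so $d=d_L$.

For the size bound, recall that a *cherry* is a pair of leaves with a common neighbour. By the two facts at the start of Section 2, deleting one leaf of a common cherry preserves $d$. We may therefore assume that there is no common cherry.

**Lemma 9.** Let $T\neq T'$ have distance $d$ and no common cherry. In polynomial time one can find $O(d)$ disjoint common chains covering all but $O(d)$ leaves.

*Proof.* A move changes the length of a path between leaves only if the path contains the suppressed vertex or the subdivided edge. Only $O(1)$ paths of length at most three do so. Hence all but $O(d)$ of the leaf pairs at distance two or three in either tree have the same distance in the other. In particular, each tree has $O(d)$ cherries.

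If $T$ has $\kappa$ cherries, its other leaves form at most $2\kappa-3$ chains of $T$. Break these chains wherever consecutive leaves are not at distance three in $T'$. Also break them at every leaf belonging to a cherry of $T'$, discarding that leaf. This makes $O(d)$ breaks. In each remaining piece, the neighbours in $T'$ are distinct and consecutively adjacent, so the piece is a common chain. ∎

Put $L=\lceil4/\varepsilon\rceil$, and shorten to length $L$ each of these chains that is longer. This leaves $O(d/\varepsilon)$ leaves and completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

We compress the instance to a formula of near-linear size and then translate the formula back into trees. We use three published results.

- A forest on $n$ vertices can be maintained under edge insertions, edge deletions and connectivity queries in $O(\log n)$ time per operation [9].
- A language accepted in time $n(\log n)^{O(1)}$ by a nondeterministic random-access machine is accepted in time of the same form by a nondeterministic Turing machine [3]. It then reduces to CNF satisfiability in time $n(\log n)^{O(1)}$ [8].
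- For any family of disjoint common chains of length at least three, some agreement forest with the minimum number of parts has each of these chains inside one part [6].

### 6.1 From trees to a formula

Assume $T\ne T'$, remove common cherries, and apply Lemma 9. If the number of chains or of uncovered leaves exceeds the bound that the lemma gives for distance $k$, answer no. Otherwise shorten every chain longer than $2k+3$ to that length. By Theorem 2, this preserves the answer.

Let $\mathcal C$ be the family of the resulting chains of length at least three. Encode the instance by the two trees with each member of $\mathcal C$ shortened to three leaves, together with the true lengths in binary. This takes $O(k\log k)$ bits. Pad the encoding to length at least $k$.

**Claim.** The distance is at most $k$ if and only if some $\mathcal D\subseteq\mathcal C$ satisfies both of the following conditions.

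1. $\sum_{C\in\mathcal D}(|C|-4)\le2k+2$.
2. After each chain in $\mathcal C\setminus\mathcal D$ is shortened to a triple, some sequence of at most $k$ moves joins the trees without separating two leaves of any such triple.

For necessity, take a sequence of at most $k$ moves and let $\mathcal D$ be its broken chains in $\mathcal C$. Lemmas 4(b) and 7(b) give condition 1. Keeping three leaves of one class in every other chain of $\mathcal C$ gives condition 2. Sufficiency is Lemma 7(a).

Since $|\mathcal C|=O(k)$, the trees in condition 2 have $O(k)$ leaves. A nondeterministic machine can guess $\mathcal D$, build these trees and guess the moves. It checks that each move is legal using $O(1)$ dynamic forest operations.

To protect the triples, the machine flags the edges of the subtrees they span and forbids cutting a flagged edge. Each move requires $O(1)$ updates to the flags. Finally, it compares the resulting tree with the target.

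The total time is $k(\log k)^{O(1)}$. By [3, 8], we can compute in polynomial time a CNF formula of size $k(\log k)^{O(1)}$ that is satisfiable exactly when $d(T,T')\le k$.

### 6.2 From a formula to trees

The following reduction borrows from Kelk and Meuwese [7] the idea of isolating gadgets by common chains of length three.

**Lemma 10.** CNF satisfiability reduces in polynomial time to SPR distance, with a number of leaves linear in the size of the formula.

*Proof.* We may assume that no clause is empty. Duplicate every clause. Then replace the occurrences of each variable by distinct new variables, forced to be equal by a cycle of implications. The size grows by a constant factor. Each variable now occurs in exactly three distinct clauses. Two occurrences $\alpha,\beta$ have one sign, and the third occurrence $\gamma$ has the other.

Suppose there are $n$ occurrences and $r$ clauses. Create two leaves $\alpha,\alpha'$ for each occurrence $\alpha$. Build two kinds of rooted binary trees.

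- For each variable, take $\bigl(((\alpha,\gamma),\alpha'),\,((\beta,\gamma'),\beta')\bigr)$. The path from $\gamma$ to $\gamma'$ meets the paths of both other pairs.
- For each clause, take a tree on the leaves of its occurrences whose root separates the primed leaves from the unprimed ones. The paths of all its pairs meet at the root.

Take a caterpillar whose leaves, in order, are one end leaf, a sequence of triples, and another end leaf. Assign to every variable and every clause its own gap between consecutive triples. Form $U$ by attaching the variable trees in their gaps. Form $U'$ by attaching the clause trees in theirs. The triples are common chains, and there are $O(n)$ leaves.

We show that the formula is satisfiable if and only if $d(U,U')\le2n-r$.

Suppose it is satisfiable, and choose one true occurrence in each clause. The smallest rooted subtrees of the variable trees containing the chosen pairs are disjoint. Move each of them to the gap of its clause. After these $r$ moves, the tree agrees with $U'$ on all leaves except the other $2n-2r$ occurrence leaves. Put those leaves in place with one move each.

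Conversely, suppose $d(U,U')\le2n-r$. By Lemma 4 and [6], there is an agreement forest with at most $2n-r+1$ parts that has each triple inside one part.

Let a part contain an occurrence leaf $y$. Suppose it also contains a leaf outside the variable tree of $y$, or outside the clause tree of $y$. Its subtree in $U$ or $U'$ then meets the subtree of some triple $K$, so the part contains $K$. It also contains every triple between $K$ and $y$ in either tree. In particular, it contains a triple between the two gaps of $y$. But $y$ lies on opposite sides of that triple in $U$ and $U'$, contradicting agreement.

Hence each part containing an occurrence leaf is a singleton or a pair $\{\alpha,\alpha'\}$. The caterpillar needs at least one further part, so at least $r$ parts are such pairs. Disjointness in $U'$ forces exactly one pair from each clause. Disjointness in $U$ prevents choosing opposite occurrences of a variable. The chosen occurrences can therefore all be made true. ∎

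Applying Lemma 10 to the formula of Section 6.1 proves Theorem 3. ∎

## 7. Open questions

We have not determined whether shortening chains to some constant length greater than three always preserves the SPR distance. By Lemma 9, a positive answer would give an exact linear kernel. Whether such a kernel exists by any method is open again.
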